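\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\E}{\mathrm E}
\renewcommand{\P}{\mathrm P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\xb}{\tilde\xi_b}
\allowdisplaybreaks

\title{The bootstrap for Chatterjee's rank correlation\\ under arbitrary dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lin and Han proved that the standard bootstrap fails for Chatterjee's rank correlation when the two variables are independent. Their simulations suggested that it also fails under dependence. We confirm this by finding the limit of the bootstrap distribution for every bivariate law. If the law is continuous and the population correlation $\xi$ is less than one, the bootstrapped statistic converges to $\xi+(1-\xi)/e$. The ratio of its variance to the true variance converges to a number between $(e-1)/e^2$ and $0.864$, so no recentering restores consistency. The lower constant is sharp. Without continuity, centering at the sample correlation still fails whenever $\xi<1$. Centering at the bootstrap mean works exactly when two explicit variances agree, as they do for a discrete predictor.
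\end{abstract}

\section{Introduction}

Classical rank correlations are designed to detect monotone association. \citet{C21} introduced one that measures how close a variable is to being an arbitrary function of another. Let $(X_i,Y_i)$, $i=1,\dots,n$, be independent copies of a pair of scalars $(X,Y)$, where $Y$ is not almost surely constant. Order the indices so that $X_{[1]}\le\dots\le X_{[n]}$, breaking ties uniformly at random. With $R_i=\sum_j\ind(Y_j\le Y_i)$ and $L_i=\sum_j\ind(Y_j\ge Y_i)$, Chatterjee's rank correlation is
\begin{equation}\label{eq:xin}
\xi_n=1-\frac{n\sum_{i=1}^{n-1}|R_{[i+1]}-R_{[i]}|}{2\sum_{i=1}^nL_i(n-L_i)} .
\end{equation}
We set $\xi_n=0$ if all the $Y_i$ are equal. Writing $F$ for the distribution function of $Y$, this statistic estimates the dependence measure of \citet{DSS13},
\[
\xi=\frac{\int\Var\{\P(Y\ge t\mid X)\}\dd F(t)}{\int\Var\{\ind(Y\ge t)\}\dd F(t)} .
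\]
The measure is zero exactly under independence, and one exactly when $Y$ is a measurable function of $X$.

The sampling distribution of $\xi_n$ is now well understood. Asymptotic normality was proved by \citet{C21} under independence, by \citet{LH22} for continuous laws, and by \citet{K24} in general. Explicit expressions for the variance appear in \citet{CGP26} and \citet{NLLC26}. The variance can be estimated analytically \citep{LH22} or by $m$-out-of-$n$ resampling without replacement \citep{DK25}.

Less is known about the standard bootstrap of \citet{E79}. \citet{LH24} proved that it is inconsistent when $X$ and $Y$ are continuous and independent. In that case they showed that the expectation of the bootstrapped statistic tends to $1/e$. They also bounded the expected rescaled bootstrap variance asymptotically by $3/5-8/(5e^2)\approx0.3835$, below the true value $2/5$. For dependent variables they gave simulation evidence of failure, and to our knowledge no proof has appeared since.

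This paper settles the dependent case. We prove a conditional central limit theorem for the bootstrapped statistic, with explicit center and variance, under no assumption on the joint law. We then show that for all continuous laws with $\xi<1$ the bootstrap variance is too small by a factor bounded away from one. The bootstrap limit is new even under independence, where its variance is $0.3096\ldots$.

\section{Main results}

\subsection{Setup}

Let $\xb$ be the statistic \eqref{eq:xin} computed from $n$ draws with replacement from the data, with ties broken afresh. We write $\P^*,\E^*,\Var^*$ and $\cL^*$ for probability, mean, variance and law given the data. Following \citet{LH24}, we consider two versions of the bootstrap, which center $\xb$ at $\xi_n$ and at $\E^*\xb$. The Kolmogorov distance is denoted by $\cK$ and the quadratic Wasserstein distance by $\cW$. Convergence in $\cW$ is equivalent to weak convergence together with convergence of second moments.

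The limits involve three constants,
\[
q=e^{-1},\qquad p=1-q,\qquad \kappa=p-\frac{p^3}{1+q}=0.4474\ldots .
\]
Let $Y'$ be a conditionally independent copy of $Y$ given $X$, and put $U=F(Y)$ and $U'=F(Y')$. Define
\begin{equation}\label{eq:mld}
m=\E[|U-U'|\mid X],\qquad \ell=2\E[|U-U'|\mid X,U]-m,\qquad d=|U-U'|-\frac{\ell+\ell'}2,
\end{equation}
where $\ell'$ is $\ell$ with $U$ and $U'$ exchanged. This is the Hoeffding decomposition given $X$, so $\E[\ell\mid X]=m$ and $\E[d\mid X,U]=0$.

Let $\chi$ be the indicator that $X$ does not fall on an atom of its law. With $w(a)=a(1-a)$ and $G_x(t)=\P(Y<t\mid X=x)$, set
\begin{align*}
g(t)&=2\E[w(G_X(t))], & g_b(t)&=2\E[(1-q\chi)\,w(G_X(t))],\\
\Delta&=2\int w(F(t-))\dd F(t), & \phi(t)&=2\E|F(t)-U|+2w(F(t-)).
\end{align*}
Since $|U-U'|=\int|\ind(Y<t)-\ind(Y'<t)|\dd F(t)$, we have $\E m=\int g\dd F=\Delta(1-\xi)$. Finally, let
\[
\xi^*=\xi+\frac{q\,\E[\chi m]}{\Delta},\qquad h_0=g(Y)-(1-\xi)\phi(Y),\qquad h_b=g_b(Y)-(1-\xi^*)\phi(Y),
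\]
and
\begin{align}
\Delta^2\sigma^2&=\Var(\ell+h_0)+\E d^2,\label{eq:sigma}\\
\Delta^2\tau^2&=\Var\{(1-p\chi)\ell+h_b\}+q(1-2q)\E[\chi\ell^2]+\E[(1-\chi+\kappa\chi)d^2].\label{eq:tau}
\end{align}

\subsection{Theory}

We first record the target of the bootstrap. The following proposition is essentially known from the works cited above. We reprove it along the way because we need the variance in the form \eqref{eq:sigma}.

\begin{proposition}\label{prop:clt}
We have $\E\xi_n\to\xi$ and $\cW\big(\cL\{\sqrt n(\xi_n-\E\xi_n)\},N(0,\sigma^2)\big)\to0$. If $\xi<1$, then $\E d^2>0$, and hence $\sigma^2>0$.
\end{proposition}

\begin{theorem}[Bootstrap limit]\label{thm:limit}
For every law of $(X,Y)$ with $Y$ nonconstant, in probability,
\[
\E^*\xb\to\xi^*\qquad\text{and}\qquad \cW\big(\cL^*\{\sqrt n(\xb-\E^*\xb)\},N(0,\tau^2)\big)\to0 .
\]
\end{theorem}

Our main theorem compares the two limits. Let $\Phi$ be the standard normal distribution function and $z=\Phi^{-1}(1-\alpha/2)$. The hybrid bootstrap interval of nominal level $1-\alpha$ is $[\xi_n-Q_{1-\alpha/2},\,\xi_n-Q_{\alpha/2}]$, where $Q_\beta$ is the conditional $\beta$-quantile of the centered $\xb$.

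\begin{theorem}[Bootstrap inconsistency]\label{thm:main}
Let $X$ and $Y$ have continuous distribution functions, and let $\xi<1$. Then $\xi^*=\xi+(1-\xi)/e$ and
\begin{equation}\label{eq:ratio}
0.2325\ldots=\frac{e-1}{e^2}<\frac{\tau^2}{\sigma^2}\le0.864 .
\end{equation}
The lower constant is best possible. Moreover, the following statements hold.
\begin{enumerate}
\item[(i)] (Variance) In probability, $n\Var^*\xb\to\tau^2<\sigma^2$ and $\E^*(\xb-\xi_n)^2\to(1-\xi)^2/e^2$. In particular, $n\E^*(\xb-\xi_n)^2$ diverges.
\item[(ii)] (Distribution) In probability, $\cK\big(\cL^*\{\sqrt n(\xb-\xi_n)\},\cL\{\sqrt n(\xi_n-\xi)\}\big)\to1$. With probability tending to one,
\[
\inf_{s,t\in\mathbb R}\cK\big(\cL^*\{\sqrt n(\xb-s)\},\cL\{\sqrt n(\xi_n-t)\}\big)\ge0.01 .
\]
\item[(iii)] (Coverage) With centering at $\xi_n$, the probability that the hybrid interval covers $\xi$ tends to zero. With centering at $\E^*\xb$, its limit superior is at most $2\Phi(z\tau/\sigma)-1$. This value is the limit if $\sqrt n(\E\xi_n-\xi)\to0$.
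\end{enumerate}
\end{theorem}

Thus a nominal $95\%$ interval centered at the bootstrap mean has asymptotic coverage at most $93.2\%$ for every such law, and below $66\%$ for some. Under independence $\sigma^2=2/5$ and
\begin{equation}\label{eq:null}
\tau^2=\tfrac25\kappa+(1-2q)\big(q+\tfrac15p\big)=0.3096\ldots,
\end{equation}
so the ratio is $0.7740\ldots$. The best upper constant in \eqref{eq:ratio} therefore lies between $0.774$ and $0.864$. We have not determined it.

When ties are possible, the two versions of the bootstrap behave differently.

\begin{theorem}[Arbitrary laws]\label{thm:atoms}
Let $(X,Y)$ have any law with $Y$ nonconstant and $\xi<1$.
\begin{enumerate}
\item[(i)] Centering at $\xi_n$ always fails. Neither $n\E^*(\xb-\xi_n)^2-\sigma^2$ nor
\[
\cK\big(\cL^*\{\sqrt n(\xb-\xi_n)\},\cL\{\sqrt n(\xi_n-\xi)\}\big)
\]
tends to zero in probability.
\item[(ii)] With centering at $\E^*\xb$, the bootstrap is consistent for $\sigma^2$, or for the law of $\sqrt n(\xi_n-\E\xi_n)$, if and only if $\tau=\sigma$. This holds whenever $X$ is discrete. If $X$ is continuous and independent of $Y\sim\mathrm{Bernoulli}(\epsilon)$, then $\sigma^2=1$ and
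\[
\tau^2=\kappa+(1-2q)\Big\{q+p\,\frac{(1-2\epsilon)^2}{\epsilon(1-\epsilon)}\Big\},
\]
which takes every value in $[0.55,\infty)$ as $\epsilon$ varies.
\end{enumerate}
\end{theorem}

Part (ii) shows that neither continuity assumption in \eqref{eq:ratio} can be dropped.

The bias has a simple source, which is also the starting point of \citet{LH24}. A bootstrap sample contains about $pn$ distinct observations. When $X$ is continuous, copies of one observation are adjacent and add nothing to the numerator in \eqref{eq:xin}. \citet{AI08} found a similar failure for matching estimators, whose bootstrap variance can be too small or too large. The Bernoulli example shows that both directions occur here too. The one-sided bound \eqref{eq:ratio} comes from two inequalities that use the uniformity of $F(Y)$, Lemmas \ref{lem:interval} and \ref{lem:curve} below.

\subsection{Comparison with simulations}

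\citet[Table 1 of the arXiv version]{LH24} simulated bivariate normal data with correlation $\rho$, for which $\xi=\frac3\pi\arcsin\frac{1+\rho^2}2-\frac12$ \citep{F24}. By Theorem \ref{thm:main}(i), the error of the variance estimator $n\E^*(\xb-\xi_n)^2$ is $n(1-\xi)^2/e^2$ to first order. Table \ref{tab} compares this prediction with their reported values.

\begin{table}[ht]
\centering
\caption{Root mean squared error of $n\E^*(\xb-\xi_n)^2$ at $n=10{,}000$.}\label{tab}
\smallskip
\begin{tabular}{lrrrrr}
\toprule
$\rho$ & 0 & 0.3 & 0.5 & 0.7 & 0.9\\
\midrule
Predicted & 1353.4 & 1220.3 & 990.0 & 658.1 & 238.3\\
Reported & 1353.3 & 1220.3 & 990.4 & 658.0 & 238.4\\
\bottomrule
\end{tabular}
\end{table}

For centering at the bootstrap mean and $\rho=0$, formula \eqref{eq:null} predicts a variance error of $0.090$, and coverage $0.915$ and $0.852$ at nominal levels $0.95$ and $0.90$. The reported values are $0.09$, $0.92$ and $0.85$.

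\section{Proof of the theorems}

Throughout, $C$ denotes an absolute constant that may change from line to line. We use two standard facts about a function $Z$ of $n$ independent variables \citep[Chapters 3 and 6]{BLM13}. The Efron--Stein inequality states that $\Var Z\le\sum_j\E(Z-Z_j)^2$, where $Z_j$ is computed with the $j$th variable deleted or replaced by an independent copy. The bounded differences inequality implies that $\E(Z-\E Z)^4\le C/n^2$ if changing one variable changes $Z$ by at most $C/n$.

We first study a statistic without ranks. A \emph{marked point} is a triple $(x,u,h)\in\mathbb R\times[0,1]\times[-3,3]$. Each point also carries an independent uniform variable that breaks ties in $x$. Given an i.i.d.\ sequence of marked points, sort the first $n$ by $x$ and put
\[
f_n=\sum_{i=1}^{n-1}|u_{[i+1]}-u_{[i]}|+\sum_{i=1}^nh_i,\qquad f_0=0 .
\]
Inserting or deleting a point changes this sum by at most $5$. The change is determined by that point and its neighbors. A bootstrap sample is conditionally i.i.d., so the next two lemmas apply to it as well as to the data.

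\begin{lemma}\label{lem:couple}
Let $f_n$ and $f_n^\circ$ be computed from i.i.d.\ pairs of marked points $(x,u,h)$ and $(x^\circ,u^\circ,h^\circ)$ with shared tie-breakers. Put $\epsilon=\P(x\ne x^\circ)+\E|u-u^\circ|+\E|h-h^\circ|$. Then $\E|f_n-f_n^\circ|\le Cn\epsilon$ and $\Var(f_n-f_n^\circ)\le Cn\epsilon$.
\end{lemma}

The second lemma is a de-Poissonization argument in the style of \citet{PY01}, made uniform in the underlying law.

\begin{lemma}\label{lem:poisson}
Let $M\sim\mathrm{Poisson}(n)$ be independent of the points. Uniformly over all laws of a marked point,
\[
\E f_n=\E f_M+O(\sqrt n),\qquad \Var f_n=\min_{c\in\mathbb R}\Var(f_M-cM)+o(n),
\]
and $\cW\big(\cL\{(f_n-\E f_n)/\sqrt n\},N(0,\Var f_n/n)\big)\to0$.
\end{lemma}

After Poissonization the bootstrap multiplicities are independent, and the moments can be computed. Let $f_n^*$ be the bootstrap version of $f_n$.

\begin{lemma}\label{lem:moments}
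Let $(X,u,h)$ be a random marked point, and define $m,\ell,d$ by \eqref{eq:mld} with $u$ in place of $U$. Then
\[
\E f_n/n\to\E[m+h],\qquad \Var f_n/n\to\Var(\ell+h)+\E d^2,
\]
and, in probability,
\begin{align*}
\E^*f_n^*/n&\to\E[(1-q\chi)m+h],\\
\Var^*f_n^*/n&\to\Var\{(1-p\chi)\ell+h\}+q(1-2q)\E[\chi\ell^2]+\E[(1-\chi+\kappa\chi)d^2].
\end{align*}
\end{lemma}

The next lemma removes the ranks. For $\xi_n$ and continuous laws it is a form of the H\'ajek representation of \citet{LH22}.

\begin{lemma}\label{lem:linear}
Form $f_n$ from the marked points $(X,U,h_0)$ and $f_n^*$ from $(X,U,h_b)$. Then $\E\xi_n\to\xi$ and $n\Var\{\xi_n+f_n/(n\Delta)\}\to0$. In probability, $\E^*\xb\to\xi^*$ and $n\Var^*\{\xb+f_n^*/(n\Delta)\}\to0$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:clt} and Theorem \ref{thm:limit}]
The $\cW$-distance between the laws of two centered variables is at most the standard deviation of their difference. The limits therefore follow from Lemmas \ref{lem:poisson}--\ref{lem:linear}.

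Given $X$, the variable $d$ is a continuous function of $(U,U')$ that equals $-\ell$ on the diagonal. If it vanishes almost surely, then so does $\ell$, and $m=0$. Hence
\begin{equation}\label{eq:dpos}
m>0\quad\text{implies}\quad\E[d^2\mid X]>0 .
\end{equation}
Since $\E m=\Delta(1-\xi)$, we get $\E d^2>0$ whenever $\xi<1$.
\end{proof}

We turn to the continuous case. Replacing $Y$ by $F(Y)$, we may take $Y=U$ uniform on $[0,1]$. Then $\chi=1$, $\Delta=1/3$, $\phi\equiv1$ and $g_b=pg$. Put
\[
\mu=\E\ell=\E g(U)=\frac{1-\xi}3,\qquad \psi=\ell+g(U),\qquad \bar\psi=\E[\psi\mid X].
\]
Expanding \eqref{eq:sigma} and \eqref{eq:tau} gives
\begin{align}
\sigma^2/9&=\Var\psi+\E d^2,\label{eq:sigmac}\\
\tau^2/9&=pq\Var\psi+\kappa\,\E d^2+(1-2q)\{p\Var g(U)+q\mu^2\}.\label{eq:tauc}
\end{align}
The bootstrap shrinks both terms of \eqref{eq:sigmac}, but it adds a third. The next two lemmas bound the third term by the first two.

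\begin{lemma}\label{lem:interval}
In the continuous case, $3\Var g(U)\le\mu^2+\Cov\{\psi+\bar\psi,\,g(U)\}$.
\end{lemma}

\begin{lemma}\label{lem:curve}
In the continuous case, $\mu\le\big(\frac52\E d^2\big)^{1/2}+\big(\frac15\E\Var[\psi\mid X]\big)^{1/2}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The formula for $\xi^*$ follows from $\chi=1$.

\emph{Upper bound.} Put $v_1=\E\Var[\psi\mid X]$ and $v_2=\Var\bar\psi$. Then $\Var\psi=v_1+v_2$ and $\Var(\psi+\bar\psi)=v_1+4v_2$. Lemma \ref{lem:interval} with $st\le s^2/9+9t^2/4$, and Lemma \ref{lem:curve} with $(s+t)^2\le\frac{16}{15}s^2+16t^2$, give
\[
\Var g(U)\le\tfrac9{26}\big(\mu^2+\tfrac94v_1+9v_2\big),\qquad \mu^2\le\tfrac83\E d^2+\tfrac{16}5v_1 .
\]
Since $\frac9{26}p(1-2q)<0.058$ and $q(1-2q)<0.098$, the last term of \eqref{eq:tauc} is at most
\[
0.156\,\mu^2+0.131\,v_1+0.522\,v_2\le0.416\,\E d^2+0.631\Var\psi .
\]
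With $pq<0.233$ and $\kappa<0.448$, this yields $\tau^2\le0.864\,\sigma^2$.

\emph{Lower bound.} Since $\kappa>pq$ and $\mu>0$, formula \eqref{eq:tauc} gives $\tau^2>pq\,\sigma^2$, and $pq=(e-1)/e^2$.

For sharpness, let $X$ and $Z$ be independent and uniform. Independently, let $Y=X$ with probability $1-\epsilon$ and $Y=Z$ otherwise. Then $w(G_X(t))\le\epsilon$, so $m\le2\epsilon$ and $g\le2\epsilon$. By \eqref{eq:repr} below and the Cauchy--Schwarz inequality, $\ell\ge0$ and $\E[d^2\mid X]\le m^2$. So all terms in \eqref{eq:sigmac} and \eqref{eq:tauc} other than $\Var\psi$ are $O(\epsilon^2)$. On the event $Y=Z$ we have $\psi\ge\ell\ge2(1-\epsilon)|Z-X|-2\epsilon$. Hence $\Var\psi\ge\{2/3+o(1)\}\epsilon$, and $\tau^2/\sigma^2\to pq$ as $\epsilon\to0$.

\emph{Statements (i)--(iii).} By Proposition \ref{prop:clt} and Theorem \ref{thm:limit}, $n\Var^*\xb\to\tau^2$ and $\E^*\xb-\xi_n\to(1-\xi)/e$ in probability. This gives (i). It also shows that $\cL^*(\xb-\xi_n)$ concentrates at $(1-\xi)/e>0$, while $\cL(\xi_n-\xi)$ concentrates at zero. The first claims of (ii) and (iii) follow.

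Both normal limits are nondegenerate, so both convergences also hold in $\cK$. An interval of length $2\tau$ has mass $2\Phi(1)-1>0.68$ under a suitable translate of $N(0,\tau^2)$. Under every translate of $N(0,\sigma^2)$ its mass is at most $2\Phi(\sqrt{0.864})-1<0.65$. Any two such translates are therefore at Kolmogorov distance at least $0.015$, which proves (ii).

With centering at $\E^*\xb$, we have $\sqrt n\,Q_{\alpha/2}\to-z\tau$ and $\sqrt n\,Q_{1-\alpha/2}\to z\tau$ in probability. The coverage is thus $\P(|N(b_n,\sigma^2)|\le z\tau)+o(1)$, where $b_n=\sqrt n(\E\xi_n-\xi)$. This probability is largest at $b_n=0$, which proves (iii).
\end{proof}

When $X$ has atoms, the bias $\xi^*-\xi$ can vanish. Centering at $\xi_n$ then fails for another reason: $\xi_n$ contains tie-breaking noise that the bootstrap mean does not share.

\begin{lemma}\label{lem:ties}
If $m>0$ at some atom of $X$, then $\liminf_n n\E\Var(\xi_n\mid\mathrm{data})>0$.
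\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:atoms}]
(i) If $\E[\chi m]>0$, then $\xi^*>\xi$, and we argue as in Theorem \ref{thm:main}. Suppose that $\E[\chi m]=0$. Then $\ell=d=0$ on $\{\chi=1\}$ and $h_b=h_0$ almost surely, so $\tau=\sigma>0$. Since $\xi<1$, we also have $m>0$ at some atom.

Put $\beta_n=\sqrt n(\E^*\xb-\xi_n)$. Then $n\E^*(\xb-\xi_n)^2=\sigma^2+\beta_n^2+o_\P(1)$. The two laws in the statement are within $o_\P(1)$ of $N(\beta_n,\sigma^2)$ and $N(b_n,\sigma^2)$ in $\cK$. Either form of consistency would thus force $\beta_n-a_n\to0$ in probability for some deterministic sequence $a_n$.

Let $\xi_n'$ be computed from the same data with independent tie-breaking. Because $\E^*\xb$ depends only on the data, it would follow that $\sqrt n(\xi_n-\xi_n')\to0$ in probability. By Proposition \ref{prop:clt}, $n(\xi_n-\E\xi_n)^2$ is uniformly integrable, so this convergence would hold in $L^2$. But $\E(\xi_n-\xi_n')^2=2\E\Var(\xi_n\mid\mathrm{data})$, and this contradicts Lemma \ref{lem:ties}.

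(ii) The criterion is immediate from Proposition \ref{prop:clt} and Theorem \ref{thm:limit}. For discrete $X$ we have $\chi=0$, and \eqref{eq:tau} reduces to \eqref{eq:sigma}.

If $X$ is continuous and independent of $Y$, then $m=\Delta$, $h_0=-\ell-\Delta$ and $h_b=ph_0$. Hence
\[
\Delta^2\sigma^2=\E d^2,\qquad \Delta^2\tau^2=\kappa\,\E d^2+(1-2q)(q\Delta^2+p\Var\ell).
\]
For Bernoulli $Y$, substitute $\Delta=2\epsilon^2(1-\epsilon)$, $\ell=2\epsilon(Y-\epsilon)^2$ and $d=-2\epsilon(Y-\epsilon)(Y'-\epsilon)$. For continuous $Y$, the values $\Delta=1/3$, $\Var\ell=1/45$ and $\E d^2=2/45$ give \eqref{eq:null}.
\end{proof}

\section{Auxiliary proofs}

\subsection{Proof of Lemma \ref{lem:couple}}

Call the index $j$ \emph{moved} if $x_j\ne x_j^\circ$. Let $k$ be the number of moved indices, and put
\[
\Sigma=k+\sum_j\big(|u_j-u_j^\circ|+|h_j-h_j^\circ|\big),
\]
so that $\E\Sigma=n\epsilon$. Deleting the moved indices leaves two samples in the same order. Hence $|f_n-f_n^\circ|\le C\Sigma$.

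Let $\partial_j$ and $\partial_j^\circ$ be the changes in $f_n$ and $f_n^\circ$ caused by deleting point $j$. At most $5k$ indices are moved or adjacent to a moved index in one of the two orders. Every other index $j$ has the same neighbors in both orders. For such $j$,
\[
|\partial_j-\partial_j^\circ|\le|h_j-h_j^\circ|+2\sum_i|u_i-u_i^\circ|,
\]
where $i$ runs over $j$ and its neighbors. Since $|\partial_j-\partial_j^\circ|\le10$ always, we get $\sum_j(\partial_j-\partial_j^\circ)^2\le C\Sigma$. The Efron--Stein inequality finishes the proof. \qed

\subsection{Proof of Lemma \ref{lem:poisson}}

The claim about means follows from $|f_M-f_n|\le5|M-n|$.

Let $j\le k$. Deleting one point changes $f_k-f_j$ by at most $10$. It changes it only if the point is among the last $k-j$ points or is adjacent to one of them. By the Efron--Stein inequality,
\[
\Var(f_k-f_j)\le C(k-j).
\]
Next put $a_k=\E f_k$ and $c_n=a_{n+1}-a_n$, so that $|c_n|\le5$. The effect of inserting point $k+2$ is the same with and without point $k+1$, unless the two are adjacent. By exchangeability they are adjacent with probability $2/(k+2)$. Thus $|a_{k+2}-2a_{k+1}+a_k|\le C/(k+2)$, and
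\[
|a_k-a_n-c_n(k-n)|\le C(k-n)^2/n .
\]
For $k<n/2$ the last bound follows directly from $|a_k-a_n|\le5|k-n|$. Conditioning on $M$, we obtain
\begin{equation}\label{eq:depo}
\E\{f_M-f_n-c_n(M-n)\}^2\le C\,\E|M-n|+C\,\E(M-n)^4/n^2\le C\sqrt n .
\end{equation}
Since $f_n$ is independent of $M$, it follows that, uniformly in $c$,
\[
\{\Var(f_M-cM)\}^{1/2}=\{\Var f_n+n(c-c_n)^2\}^{1/2}+O(n^{1/4}).
\]
Together with $\Var f_n\le Cn$, this proves the claim about variances.

By \eqref{eq:depo}, it remains to prove the normal approximation for $f_M-c_nM$. Apply the probability integral transform to $x$ and its tie-breaker, and multiply by $n$. This preserves the order and turns the first $M$ points into a marked Poisson process of unit rate on $[0,n]$. Its restrictions to the $n$ unit intervals are independent.

Write $f_M-c_nM=\sum_{i\le j}\Gamma_{ij}$. Here $\Gamma_{ii}$ collects the terms involving only points of interval $i$. For $i<j$, the term $\Gamma_{ij}$ is the absolute difference of the $u$-marks of the last point of interval $i$ and the first point of interval $j$, provided these points exist and are adjacent. Otherwise it is zero. Then $\Gamma_{ij}$ depends only on intervals $i,\dots,j$, and
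\begin{equation}\label{eq:decay}
\E\Gamma_{ij}^4\le Cq^{j-i}.
\end{equation}
Terms with disjoint index ranges are independent. So the sum of the terms with $j-i>L$ has variance at most $Cn\sum_{k,l>L}(k+l+1)q^{(k+l)/4}$. Divided by $n$, this bound tends to zero as $L\to\infty$.

The remaining terms, grouped by $i$, form a sum of $n$ variables that are $L$-dependent and have uniformly bounded fourth moments. For a triangular array of this kind, if the variance of the sum divided by $n$ tends to $s^2$, then the centered sum divided by $\sqrt n$ converges weakly to $N(0,s^2)$. This is the theorem of \citet{B73} when $s>0$, and it is trivial when $s=0$. The convergence then holds in $\cW$ too. Every sequence of laws has a subsequence along which the normalized variance converges, so the approximation is uniform in the law. Letting $L\to\infty$ completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:moments}}

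\emph{Step 1: reduction to finitely many cells.} Write $X=F_X^{-1}(\pi)$ and $(u,h)=\Theta(X,V)$, where $F_X$ is the distribution function of $X$ and $\pi,V$ are independent and uniform on $(0,1)$. Each atom of $X$ corresponds to an interval of values of $\pi$. Sorting the data by $\pi$ amounts to random tie-breaking. To sort the bootstrap sample, give a draw of observation $i$ the position $\pi_i$ if $X_i$ is not an atom. Otherwise give it a fresh uniform position in the interval of that atom.

Fix $\epsilon>0$. Select finitely many atoms so that the others have total mass below $\epsilon$. Partition $(0,1)$ into finitely many intervals, called cells, that include the intervals of the selected atoms. Let $\Theta^\circ(\pi,V)$ be the average of $\Theta(F_X^{-1}(\cdot),V)$ over the cell containing $\pi$. If the other cells are short enough, then $\E|\Theta-\Theta^\circ|<\epsilon$.

Consider the modified model with marks $\Theta^\circ$, in which only the selected atoms receive fresh positions. Apply Lemma \ref{lem:couple} to the data, and conditionally to the bootstrap sample. The modification changes the means divided by $n$ by $O(\epsilon)$, and the standard deviations divided by $\sqrt n$ by $O(\sqrt\epsilon)$. In the bootstrap case these bounds hold in $L^1$. The asserted limits change by $O(\epsilon)$, because $m,\ell,d,h,\chi$ are bounded and change by $O(\epsilon)$ in $L^1$.

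We may therefore assume that there are finitely many cells, that the marks are i.i.d.\ within each cell, and that each cell is either one atom or free of atoms.

Now Poissonize the number of points, or of bootstrap draws. Different cells become independent, conditionally on the data in the bootstrap case. Up to a bounded error, the statistic is the sum of the statistics of the cells. We compute the mean and variance for one cell.

\emph{Step 2: a cell of the data, or an atom of the bootstrap sample.} The cell contains a Poisson$(\lambda)$ number of marks, which are i.i.d.\ in sorted order with some law $\nu$. For the data, $\lambda$ is $n$ times the mass of the cell and $\nu$ is the law of its marks. For the bootstrap, $\lambda$ is the number of observations in the cell and $\nu$ is their empirical law.

Compute $\ell$ and $d$ under $\nu$. The statistic of the cell is
\[
\sum_j(\ell_j+h_j)+\sum_jd_{j,j+1}+O(1).
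\]
Given the number of points, the $d_{j,j+1}$ are centered, mutually orthogonal, and orthogonal to the first sum. So the mean and variance divided by $\lambda$ are
\begin{equation}\label{eq:cella}
\E_\nu[m+h]+o(1)\qquad\text{and}\qquad\E_\nu(\ell+h)^2+\E_\nu d^2+o(1).
\end{equation}
In the bootstrap case these expectations are V-statistics with bounded kernels. They converge to their population values.

\emph{Step 3: an atom-free cell of the bootstrap sample.} Number the $r$ observations in the cell in sorted order. Their marks are i.i.d., and their multiplicities $W_i$ are independent Poisson$(1)$ variables. Put
\[
B_i=\ind(W_i>0),\qquad J_{ij}=B_iB_j\prod_{i<l<j}(1-B_l).
\]
Copies of one observation are adjacent and have equal marks. Up to $O(1)$, the statistic of the cell is therefore
\[
Z=\sum_i(B_i\ell_i+W_ih_i)+\sum_{i<j}J_{ij}d_{ij},
\]
with $\ell$ and $d$ computed under the population law of the cell.

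Over the randomness of the marks, the $d_{ij}$ are mutually orthogonal, and orthogonal to every function of a single mark. Also $\Var B_i=pq$, $\Cov(B_i,W_i)=q$, $\Var W_i=1$ and $\E J_{ij}=p^2q^{j-i-1}$. Given $r$, we obtain $\E Z=r\E[pm+h]$ and
\[
\E\Var^*Z=r\,\E[pq\ell^2+2q\ell h+h^2]+\E d^2\sum_{i<j}\Var J_{ij}.
\]
Here
\[
\frac1r\sum_{i<j}\Var J_{ij}\to\sum_{k\ge1}\big(p^2q^{k-1}-p^4q^{2k-2}\big)=\kappa .
\]
Under $\P^*$ the terms of $Z$ satisfy \eqref{eq:decay}, and terms with disjoint index ranges are independent. Changing one mark thus changes $\E^*Z$ and $\Var^*Z$ by $O(1)$. By the Efron--Stein inequality, both are within $O_\P(\sqrt r)$ of their expectations. Divided by $r$, they converge in probability to
\begin{equation}\label{eq:cellc}
\E[pm+h]\qquad\text{and}\qquad\E(q\ell+h)^2+q(1-2q)\E\ell^2+\kappa\,\E d^2 .
\end{equation}

\emph{Step 4: conclusion.} Summing \eqref{eq:cella} and \eqref{eq:cellc} over the cells gives the asserted means. The same computation with $h-c$ in place of $h$ gives, for each $c$,
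\[
\frac{\Var^*(f_M^*-cM)}n\to\E\{(1-p\chi)\ell+h-c\}^2+q(1-2q)\E[\chi\ell^2]+\E[(1-\chi+\kappa\chi)d^2]
\]
in probability. Both sides are monic quadratics in $c$, so their minima converge. Lemma \ref{lem:poisson} now gives the bootstrap variance. For the data, use \eqref{eq:cella} in every cell. \qed

\subsection{Proof of Lemma \ref{lem:linear}}

We treat $\xb$. The proof for $\xi_n$ is the same, with $g,\xi,h_0$ in place of $g_b,\xi^*,h_b$ and without conditioning.

Let $\hat F$ be the empirical distribution function of the bootstrap responses $Y_i^*$, and put
\[
\hat g(t)=\frac1n\sum_{i=1}^{n-1}\big|\ind(Y^*_{[i+1]}<t)-\ind(Y^*_{[i]}<t)\big| .
\]
Then $\xb=1-\mathsf N/\mathsf D$, where
\[
\mathsf N=\int\hat g\dd\hat F,\qquad \mathsf D=2\int w(\hat F(t-))\dd\hat F(t).
\]

\emph{Step 1: uniform convergence.} We claim that
\[
\eta_n:=\|\hat F-F\|_\infty+\|\hat g-g_b\|_\infty\to0
\]
in probability, and hence in $L^2$. For the first term this follows from the Dvoretzky--Kiefer--Wolfowitz inequality, applied to the data and to the bootstrap sample. Lemma \ref{lem:moments} with $u=\ind(Y<t)$ and $h=0$ gives $\hat g(t)\to g_b(t)$ for each $t$. For $s<t$,
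\[
|\hat g(t)-\hat g(s)|\le2\{\hat F(t-)-\hat F(s-)\},\qquad |g_b(t)-g_b(s)|\le2\{F(t-)-F(s-)\}.
\]
Using a finite net in the range of $t\mapsto F(t-)$ makes the convergence uniform. Since $g_b$ and $w(F(\cdot\,-))$ have bounded variation, it follows that
\[
\mathsf N\to\int g_b\dd F=\Delta(1-\xi^*),\qquad \mathsf D\to\Delta
\]
in probability.

\emph{Step 2: numerator and denominator.} Write
\[
\mathsf N=\int\hat g\dd F+\int g_b\dd\hat F-\int g_b\dd F+\mathsf R,\qquad \mathsf R=\int(\hat g-g_b)\dd(\hat F-F).
\]
The first term is $n^{-1}\sum_i|F(Y^*_{[i+1]})-F(Y^*_{[i]})|$. Replace one bootstrap draw, and let $\hat g^\circ$ and $\hat F^\circ$ be the new functions. Then $\mathsf R$ changes by
\[
\int(\hat g^\circ-\hat g)\dd(\hat F^\circ-F)+\int(\hat g-g_b)\dd(\hat F^\circ-\hat F).
\]
The function $n(\hat g^\circ-\hat g)$ is a signed sum of at most six indicators of intervals. So the change is at most $C(\eta_n+n^{-1})/n$ in absolute value.

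The denominator is the V-statistic with kernel $2\cdot\ind(y_1<y_3\le y_2)$. Replacing a response $y$ by $y^\circ$ changes it by $n^{-1}\{\hat\phi(y^\circ)-\hat\phi(y)\}+O(n^{-2})$, where $\hat\phi$ is $\phi$ computed under $\hat F$. Since $\|\hat\phi-\phi\|_\infty\le C\eta_n$, the change in $\mathsf D-\int\phi\dd\hat F$ is also at most $C(\eta_n+n^{-1})/n$. The Efron--Stein inequality gives
\begin{equation}\label{eq:lin}
n\Var^*\{\mathsf N-(1-\xi^*)\mathsf D-f_n^*/n\}\le C\,\E^*(\eta_n+n^{-1})^2\to0
\end{equation}
in probability.

\emph{Step 3: the ratio.} Put $\varrho=1-\xb$. Then $\mathsf N=\varrho\mathsf D$, also when $\mathsf D=0$. Since $\hat g(t)\le2\min\{\hat F(t-),1-\hat F(t-)\}$, we have $0\le\varrho\le2$. Step 1 and boundedness now give $\E^*\xb\to\xi^*$.

Let $\mathsf N_0=\E^*\mathsf N$, $\mathsf D_0=\E^*\mathsf D$ and $\varrho_0=\mathsf N_0/\mathsf D_0$. Then $\mathsf D_0\to\Delta>0$ and $\varrho_0\to1-\xi^*$ in probability, and
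\[
\varrho-\varrho_0=\frac{(\mathsf N-\mathsf N_0)-\varrho(\mathsf D-\mathsf D_0)}{\mathsf D_0}
=\frac{(\mathsf N-\mathsf N_0)-\varrho_0(\mathsf D-\mathsf D_0)}{\mathsf D_0}-\frac{(\varrho-\varrho_0)(\mathsf D-\mathsf D_0)}{\mathsf D_0}.
\]
Replacing one draw changes $\mathsf N$ and $\mathsf D$ by at most $C/n$, so their conditional fourth central moments are at most $C/n^2$. By the first equality, the last fraction has $L^2(\P^*)$-norm at most $C/(n\mathsf D_0^2)$. Combining the second equality with \eqref{eq:lin} proves the lemma. \qed

\subsection{Proof of Lemma \ref{lem:interval}}

Let $I=[S,T]$ be the random interval with endpoints $U$ and $U'$. Both endpoints have continuous laws, and $g(t)=\P(t\in I)$. For $t\in[0,1]$,
\[
\P(S\le t)+\P(T\le t)=2t,\qquad \P(S\le t)-\P(T\le t)=g(t).
\]
Hence, for $s\le t$,
\[
\P(I\cap[s,t]\ne\emptyset)=\P(S\le t)-\P(T<s)=t-s+\frac{g(s)+g(t)}2 .
\]
The variable $H=|U-U'|+\{g(U)+g(U')\}/2$ is thus the conditional probability that an independent copy of $I$ meets $I$. By \eqref{eq:mld}, $\E[H\mid X,U]=(\psi+\bar\psi)/2$.

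Take independent copies $I_j=[S_j,T_j]$, $j=1,2,3$. Endpoints of different copies are almost surely distinct. Let $\mathcal T$ be the event that the three intervals have a common point. It occurs exactly when one of the three left endpoints lies in both other intervals, and these three cases are disjoint. So $\P(\mathcal T)=3\E g(S)^2$. In the same way $\P(\mathcal T)=3\E g(T)^2$, and averaging gives
\[
\P(\mathcal T)=3\E g(U)^2 .
\]
Moreover,
\[
\E[Hg(S)]=\P(S_1\in I_2,\ I_3\cap I_1\ne\emptyset)\ge\P(\mathcal T,\ S_2<S_1)=\tfrac12\P(\mathcal T),
\]
and likewise $\E[Hg(T)]\ge\frac12\P(\mathcal T)$. Adding the two bounds,
\[
\E[(\psi+\bar\psi)g(U)]=\E[H\{g(U)+g(U')\}]\ge3\E g(U)^2 .
\]
Subtracting $\E[\psi+\bar\psi]\,\E g(U)=4\mu^2$ from both sides gives the claim. \qed

\subsection{Proof of Lemma \ref{lem:curve}}

Write $U=G_X^{-1}(V)$ and $U'=G_X^{-1}(V')$, where $V$ and $V'$ are independent uniform variables, independent of $X$. Put $e_v(a)=\ind(v<a)-a$ and abbreviate $G=G_X(t)$. From $|U-U'|=\int_0^1\{e_V(G)-e_{V'}(G)\}^2\dd t$ we get
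\begin{equation}\label{eq:repr}
m=2\int_0^1w(G)\dd t,\qquad \ell=2\int_0^1e_V(G)^2\dd t,\qquad d=-2\int_0^1e_V(G)e_{V'}(G)\dd t .
\end{equation}
Let $A=\E\int_0^1w(G)^2\dd t$.

\emph{Step 1: a test function for $d$.} Put $\zeta=-2\int_0^1e_V(a)e_{V'}(a)\dd a$. We have $\E[e_V(a)e_V(b)]=a\wedge b-ab$ and $\int_0^1(a\wedge b-ab)^2\dd b=w(a)^2/3$. Hence $\E\zeta^2=2/45$ and $\E[d\zeta]=4A/3$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:A}
10A\le\big(\tfrac52\E d^2\big)^{1/2}.
\end{equation}

\emph{Step 2: a test function for $\psi$.} The variable $P=1-6w(V)$ is independent of $X$, with mean zero and variance $1/5$. Since $\E[e_V(a)^2P]=w(a)-4w(a)^2$, we have $\E[\ell P]=\mu-8A$. We prove below that
\begin{equation}\label{eq:claim}
\E[g(U)P]+2A\ge0 .
\end{equation}
Granting this,
\[
\mu-10A\le\E[\psi P]=\E[(\psi-\bar\psi)P]\le\big(\tfrac15\E\Var[\psi\mid X]\big)^{1/2},
\]
and the lemma follows from \eqref{eq:A}.

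\emph{Step 3: reduction of \eqref{eq:claim} to a line integral.} Let $(X_j,V_j,U_j)$, $j=1,2$, be independent copies of $(X,V,U)$, and put $B=G_{X_2}(U_1)$. Since $U_1$ is uniform and independent of $X_2$, we have $A=\E w(B)^2$. Therefore
\[
\E[g(U)P]+2A=2\E\big[w(B)\{1-6w(V_1)+w(B)\}\big].
\]
As $\P(U_1=U_2)=0$, the functions $G_{X_1}$ and $G_{X_2}$ almost surely have no common jump. Fill in the jumps of $t\mapsto(G_{X_1}(t),G_{X_2}(t))$ with horizontal or vertical segments. This gives a continuous curve $\mathcal C$ from $(0,0)$ to $(1,1)$ in the $(a,b)$-plane, nondecreasing in both coordinates.

Given $X_1$ and $X_2$, the point $(V_1,G_{X_2}(U_1))$ has law $\mathrm da$ along $\mathcal C$, and the point $(G_{X_1}(U_2),V_2)$ has law $\mathrm db$. By symmetry, the left side of \eqref{eq:claim} is the expectation of
\[
\int_{\mathcal C}w(b)\{1-6w(a)+w(b)\}\dd a+w(a)\{1-6w(b)+w(a)\}\dd b .
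\]
In the coordinates $x=a-\frac12$ and $y=b-\frac12$, the first integrand is $\frac32x^2-\frac1{16}+y^4-6x^2y^2$. The integral thus equals $\frac18+\int_{\mathcal C}\omega$, where
\[
\omega=(y^4-6x^2y^2)\dd x+(x^4-6x^2y^2)\dd y .
\]

\emph{Step 4: $\int_{\mathcal C}\omega\ge-\frac18$ for every such curve.} Define
\[
\Lambda(x,y)=xy^4-2x^3y^2-y^5\quad\text{for }|x|\le|y|,
\]
and extend it by $\Lambda(x,y)=\Lambda(y,x)$. The two definitions agree on the lines $x=\pm y$, so $\Lambda$ is continuous. For $|x|<|y|$,
\[
\omega-\mathrm d\Lambda=(x-y)^2(x+y)(x+5y)\dd y .
\]
The coefficient is nonnegative, because $x+y$ and $x+5y$ both have the sign of $y$. The symmetric statement holds for $|y|<|x|$.

So along any rightward or upward segment, the integral of $\omega$ is at least the increment of $\Lambda$. Approximating $\mathcal C$ by staircases made of such segments, we conclude that
\[
\int_{\mathcal C}\omega\ge\Lambda(\tfrac12,\tfrac12)-\Lambda(-\tfrac12,-\tfrac12)=-\tfrac18 .
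\]
This proves \eqref{eq:claim}. \qed

\subsection{Proof of Lemma \ref{lem:ties}}

The map $Z\mapsto\{\E\Var(Z\mid\mathrm{data})\}^{1/2}$ is a seminorm, bounded by the standard deviation. By Lemma \ref{lem:linear}, it suffices to show that $\liminf_n\E\Var(f_n\mid\mathrm{data})/n>0$.

Let $x$ be the given atom and $r$ the number of observations at $x$. By \eqref{eq:dpos}, $\delta=\E[d^2\mid X=x]$ is positive. Further conditioning can only reduce the expected conditional variance, so we condition also on the tie-breaking outside $x$. Then $f_n$ equals a constant plus $Z+O(1)$, where $Z=\sum_{j<r}d_{j,j+1}$ runs over the observations at $x$ in their random order.

By the orthogonality of the $d_{ij}$, we have $\E Z^2=\delta\,\E(r-1)_+$. For $r\ge1$ the conditional mean of $Z$ is $r^{-1}\sum_{i\ne j}d_{ij}$, whose second moment is at most $2\delta$. The expected conditional variance of $Z$ is therefore $n\delta\,\P(X=x)+O(1)$, and the lemma follows. \qed

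\end{document}
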